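\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rema}[equation]{Remark}
\newtheorem*{conv}{Notation and Conventions}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Map}{Map}

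\title{The classification of DGAs with polynomial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\Z$-DGAs with homology $\fp[x]$, for every prime $p$ and every degree $|x|>0$, both up to quasi-isomorphism and up to topological equivalence. For even $|x|$, the quasi-isomorphism classes correspond to the complete discrete valuation rings with residue field $\fp$. For odd $|x|$ they correspond to certain two-dimensional regular rings with a divisor or, if $p$ is odd, to valuation rings as before with a uniformizer given up to squares. In each degree there are finitely many topological equivalence classes, which we list. This solves a problem of Dwyer, Greenlees, and Iyengar and answers a question of Bay\i nd\i r and Land.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines all differential graded algebras over $\Z$ (DGAs) whose homology is a polynomial ring $\fp[x_d]$ on a class of degree $d>0$. There are two equivalence relations to consider. One is quasi-isomorphism. The other, introduced by Dugger and Shipley \cite{DS}, is \emph{topological equivalence}, meaning equivalence of the underlying ring spectra. A DGA is \emph{formal}, respectively \emph{topologically formal}, if it is equivalent in the corresponding sense to its homology with zero differential.

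\subsection{Previous results}
Dwyer, Greenlees, and Iyengar \cite{DGI} showed that DGAs with exterior homology $\Lambda_{\fp}[x_{-1}]$ correspond to complete discrete valuation rings with residue field $\fp$. Exterior generators of positive degree are treated in \cite{DS}. Generators of degree less than $-1$ were left open, and by Koszul duality this case is equivalent to the problem studied here.

The first non-formal example is due to Bay\i nd\i r \cite{B}. The strongest results we know of are those of Bay\i nd\i r and Land \cite{BL}. For a DGA $A$ and $x\in H_dA$, let $A\mmod x$ be the homotopy pushout of DGAs $A\amalg_{\Z[X_d]}\Z$, where $X_d$ maps to $x$ and to $0$. They set $S^m_2=\Z\mmod m$ and $S^m_{2n+2}=S^m_{2n}\mmod x_{2n}$, show that $H_*S^m_{2n}=\Z/m[x_{2n}]$, and prove the following.
\begin{enumerate}
\item[-] Adjoining roots gives infinitely many distinct DGAs $S^m_{2nl}[\sqrt[l]{x_{2nl}}]$, $l\geq1$, with homology $\Z/m[x_{2n}]$.
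\item[-] Among DGAs with homology $\fp[x_{2n}]$, only $S^p_{2n}$ has a non-formal $2n$-truncation.
\item[-] A DGA with homology $\fp[x_d]$ is topologically formal if $d\geq 2p-2$, or if $d$ is even and its $(2p-4)$-truncation is topologically formal.
\end{enumerate}
They ask whether the root adjunctions exhaust the DGAs with homology $\Z/p^s[x_{2n}]$.

\subsection{Classification results}
Let $V$ be a complete discrete valuation ring with residue field $\fp$ and uniformizer $\pi$. We run the construction of \cite{BL} on $(V,\pi)$ in place of $(\Z,p)$:
\[ S^V_2=V\mmod\pi,\qquad S^V_{2n+2}=S^V_{2n}\mmod x_{2n}. \]
It is part of the next theorem that $H_*S^V_{2n}\cong\fp[x_{2n}]$.

\begin{introthm}[Even degree]\label{ThmA}
Let $n>0$.
\begin{enumerate}
\item The assignment $V\mapsto S^V_{2n}$ is a bijection from isomorphism classes of complete discrete valuation rings with residue field $\fp$ to quasi-isomorphism classes of DGAs with homology $\fp[x_{2n}]$.
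\item More generally, let $m>1$ and $1\leq r\leq\infty$. Quasi-isomorphism classes of DGAs with homology $\Z/m[x_{2n}]/x_{2n}^{r+1}$ are in bijection with isomorphism classes of pairs $(V,I)$, where $V$ is a commutative ring, complete with respect to the ideal $I$, and $\gr_IV\cong\Z/m[z]/z^{r+1}$ with $z$ in $I/I^2$.
\end{enumerate}
\end{introthm}

The formal DGA corresponds to $\fp[[z]]$, and $S^p_{2n}$ corresponds to $\Z_p$.

For odd generators we need rings of dimension two. A \emph{quadratic pair} is a commutative ring $\OO$ with an ideal $I$, generated by a non-zero-divisor, such that $\OO$ is $I$-adically complete and
\[ \OO/I\cong\fp[\eta],\qquad \dim_{\fp} I/(I^2+p\OO)=2. \]
An example is $\Z_p[\eta][[z]]/(p+z\eta^2)$ with $I=(z)$; it corresponds to the formal DGA.

\begin{introthm}[Odd degree]\label{ThmB}
Let $d>0$ be odd.
\begin{enumerate}
\item For every prime $p$, quasi-isomorphism classes of DGAs with homology $\fp[x_d]$ are in bijection with isomorphism classes of quadratic pairs.
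\item For odd $p$, they are also in bijection with isomorphism classes of pairs $(V,[\pi])$, where $V$ is a complete discrete valuation ring with residue field $\fp$ and $[\pi]$ is a uniformizer modulo squares of units.
\end{enumerate}
\end{introthm}

These invariants are preserved by $A\mapsto A\mmod x_d$, which is therefore a bijection from the classes in degree $d$ to those in degree $d+2$. Passing to ring spectra leaves only finitely many classes.

\begin{introthm}[Topological classification]\label{ThmC}
Let $d>0$. Put $n=d/2$ if $d$ is even and $n=d$ if $d$ is odd. Let $A$ be a DGA with homology $\fp[x_d]$.
\begin{enumerate}
\item Assume that $d$ is even or $p$ is odd, and let $e\leq\infty$ be the valuation of $p$ in the ring $V$ attached to $A$. Then $A$ is topologically formal if and only if $ne\geq p-1$. If $ne<p-1$, every DGA topologically equivalent to $A$ is quasi-isomorphic to $A$. The number of topological equivalence classes is
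\[ 1+\sum_{1\leq e<\frac{p-1}{n}}\gcd(e,p-1)\quad(d\text{ even}),\qquad 1+\sum_{1\leq e<\frac{p-1}{n}}\gcd(2e,p-1)\quad(d\text{ odd}). \]
\item Let $p=2$. If $d>1$, then $A$ is topologically formal. If $d=1$, there are exactly three topological equivalence classes, represented by the formal DGA and the two Clifford algebras of Construction~\ref{cons:clifford}.
\end{enumerate}
\end{introthm}

The cases of topological formality listed above are due to \cite{BL}, and we use their ring spectrum map $\fp\to S^p_{2p-2}$ in the proof.

\begin{rema}
Theorem~\ref{thm:rigidity} also reduces the classification of DGAs with homology $\Z/m[x_d]$, for $d$ odd and any $m$, to that of power series up to a change of coordinates. We do not treat topological equivalence for composite $m$.
\end{rema}

\subsection{Proof ingredients}
We attach to each DGA in question a power series in two or three commuting variables, its \emph{potential}, from which the DGA is recovered by a curved cobar construction. The main step shows that two potentials give quasi-isomorphic DGAs exactly when they differ by a change of coordinates. Theorems \ref{ThmA} and \ref{ThmB} then become statements in commutative algebra.

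Such power series have appeared before. Lazarev \cite{Laz} describes $A_\infty$-structures on a two-cell complex over a graded ring by power series up to substitution, and relates them to Eisenstein polynomials and ramified extensions; see also Hamilton \cite{Ham}. For even $d$, this amounts to the version of our problem in which all algebras and maps are linear over $\Z_p[x_d]$. In characteristic zero, Efimov \cite[\S8]{Ef} recovers a potential up to a coordinate change from the endomorphisms of a matrix factorization. For curved cobar constructions see \cite{Pos,Tu}. What we have to show in addition is that \emph{every} quasi-isomorphism over $\Z$ gives rise to a coordinate change. We do so by a direct induction along the Postnikov tower.

\subsection{Applications}
The question of \cite{BL} has a negative answer.

\begin{introcor}\label{CorD}
Whatever choices are made in its construction, $S^{p^s}_{2nl}[\sqrt[l]{x_{2nl}}]$ corresponds to a ring $\Z_p[[z]]/(z^l-up^s)$ with $u\in\Z_p^\times$. For all primes $p$ and all $s,n\geq1$, there is a non-formal DGA with homology $\Z/p^s[x_{2n}]$ which is not of this form.
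\end{introcor}

We also obtain the cases missing from \cite{DGI}.

\begin{introcor}\label{CorE}
Let $d>0$. The classifications of DGAs with homology $\fp[x_d]$ in Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC} apply equally to DGAs with homology $\Lambda_{\fp}[x_{-d-1}]$ and to DGAs with homology $\fp[x_d^{\pm1}]$.
\end{introcor}

\begin{conv}\leavevmode
\begin{enumerate}
\item Gradings are homological, differentials are written $\partial$, and commutators are graded. Power series rings are formed degreewise. A congruence modulo $w^\infty$ is an equality.
\item We fix $m>1$ and put $k=\Z/m$ and $R=\lim_j\Z/m^j$. Then $m$ is a non-zero-divisor in $R$, and an element of $R$ is a unit as soon as it is one in $k$.
\item If $m=0$ in $H_0A$, then $A\to R\otimes_\Z A$ is a quasi-isomorphism. If $A$ is moreover an $R$-DGA, so is $R\otimes_\Z A\to A$. Our classification problems over $\Z$ and over $R$ therefore agree, and in Section~\ref{sec:qi} we work over $R$.
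\item We use strict DGAs, with the model structure whose fibrations are the surjections \cite{SS}. For cofibrant $A$, homotopies of maps out of $A$ lift along surjections. Two maps $\chi,\Phi$ out of $A$ are homotopic if $\chi-\Phi=\partial s+s\partial$ for a $(\chi,\Phi)$-derivation $s$ of degree $1$.
\end{enumerate}
\end{conv}

\section{Quasi-isomorphism classes}\label{sec:qi}

We first construct DGAs from potentials (\S\ref{sec:models}) and show that every DGA in question arises in this way (\S\ref{sec:existence}). In \S\ref{sec:rigidity} we decide when two of them are quasi-isomorphic. Theorems \ref{ThmA} and \ref{ThmB} are deduced in \S\ref{sec:even} and \S\ref{sec:odd}.

\subsection{Potentials and their DGAs}\label{sec:models}
Fix $d>0$. If $d$ is even, put $n=d/2$. If $d$ is odd, put $n=d$ and $a=(d+1)/2$. We use commuting variables of degrees
\[ |w|=2n,\qquad |t|=-2,\qquad |y|=-2a, \]
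and write $\bt=(t,y)$. \emph{For even $d$, the variable $y$ and all terms involving it are omitted.} Put
\[ T=R[\bt],\qquad P=T[[w]]=R[w][[\bt]],\qquad z=wt^n. \]
Elements of $P$ of positive degree lie in $(w)$, and those of negative degree lie in $(\bt)$. A \emph{coordinate change} is a continuous graded $R$-algebra automorphism of $P$. A graded substitution is a coordinate change if and only if its linear part is invertible, and this linear part does not mix $w$ with $\bt$.

\begin{defi}
A \emph{potential} is an element $F\in P$ of degree $-2$ with
\[ F\equiv mt+wq \pmod{w^2},\qquad q\in T, \]
where, for odd $d$, the coefficient of $y^2$ in $q$ is a unit. (For odd $d$, $q$ is a linear combination of $y^2$, $t^ay$ and $t^{2a}$.) For $1\leq r\leq\infty$, we write $F\sim_rF'$ if $\alpha F\equiv F'$ modulo $w^{r+1}$ for some coordinate change $\alpha$. We abbreviate $\sim_\infty$ to $\sim$.

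A potential is \emph{normal} if
\[ F=f+hy+wy^2,\qquad f=tg(z),\quad h=b(z)wt^a, \]
with $g,b\in R[[z]]$ and $g(0)=m$. For even $d$ we set $h=0$; in this case every potential is of the form $tg(z)$, hence normal.
\end{defi}

Let $B$ be a DGA and let $\Theta\in B[[\bt]]$ have degree $-1$. Put $\partial_\Theta=\partial+[\Theta,-]$ and $\kappa(\Theta)=\partial\Theta+\Theta^2$. Then
\begin{equation}\label{eq:bianchi}
\partial_\Theta\kappa(\Theta)=0,\qquad \partial_\Theta^2=[\kappa(\Theta),-].
\end{equation}
For a derivation $\partial$ of degree $-1$ that is not known to square to zero, the errors in these identities are $\partial^2\Theta$ and $\partial^2$.

\begin{cons}\label{cons:models}
Let $F$ be a potential. In the following equations, differentials are defined by comparing coefficients of monomials in $\bt$.
\begin{enumerate}
\item $A_F$ is the free $R$-algebra on the coefficients of $\Theta=\sum_{\bi\neq0}\theta_\bi\bt^\bi$ and $W=\sum_\bi w_\bi\bt^\bi$, where $|\Theta|=-1$ and $|W|=2n$, with
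\[ \kappa(\Theta)=F(\bt,W),\qquad \partial_\Theta W=0. \]
\item $B_F$ is the free $R[w]$-algebra on the $\theta_\bi$, with $w$ a central cycle and $\kappa(\Theta)=F(\bt,w)$. The quotient $Q=B_F/w$ does not depend on $F$.
\item For normal $F$, $C_F$ is the free $R$-algebra on the coefficients of $E=\sum_{i\geq1}e_it^i$ and $X=\sum_{i\geq0}x_it^i$, where $|E|=-1$ and $|X|=d$, with
\begin{equation}\label{eq:small}
\kappa(E)=f(t,W),\qquad \partial_EX=h(t,W).
\end{equation}
Here $W=X$ for even $d$, and $W=X^2$ for odd $d$.
\end{enumerate}
In (3) we have $\partial_EW=0$, because $h(t,W)$ commutes with $X$. Hence in each case the identities \eqref{eq:bianchi} hold on the generating series, so $\partial^2=0$.

Give the coefficient of a monomial of total exponent $j$ the \emph{weight} $j$, and give $w$ weight $0$. Ordering the generators by weight, with the $\theta_\bi$ and $e_i$ first in each weight, shows that $A_F$ and $C_F$ are cofibrant. We write $\theta_t,\theta_y$ for the coefficients of $t,y$ in $\Theta$. Thus $\partial\theta_t=m$ and $\partial\theta_y=0$.
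\end{cons}

We recall some standard Koszul duality. Let $U$ be a tensor product of polynomial and truncated polynomial algebras over $R$, and let $\Omega U$ be the cobar construction on its graded dual. Its homology is $\operatorname{Ext}_U(R,R)$. The canonical maps
\begin{equation}\label{eq:koszul}
\Omega(U\otimes U')\to\Omega U\otimes\Omega U',\qquad \Omega R[t]\to\Lambda_R[\theta_t]
\end{equation}
are quasi-isomorphisms, by the K\"unneth formula and the Koszul resolution. The algebra $\Omega(R[\omega]/\omega^2)$ is free on one cycle.

\begin{lemm}\label{lem:homology}
Let $F$ be a potential.
\begin{enumerate}
\item The map $Q\to\Lambda_R[\theta_t,\theta_y]$ which kills the other generators is a quasi-isomorphism, where $\partial\theta_t=m$ in the target.
\item The map $A_F\to B_F$, $W\mapsto w$, is a quasi-isomorphism, and $H_*B_F\cong k[x_d]$. The class of $w$ generates $H_{2n}B_F$.
\item For normal $F$, we have $H_*C_F=k[x_0]$, and the map $A_F\to C_F$ given by $\Theta\mapsto E+Xy$ and $W\mapsto W$ is a quasi-isomorphism.
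\end{enumerate}
\end{lemm}
\begin{proof}
The increasing filtrations by weight are exhaustive and bounded below. The right-hand sides in Construction~\ref{cons:models} lower the weight, so they disappear in the associated graded. With $\omega$ of suitable degree, this gives
\begin{gather*}
\gr Q=\Omega T,\qquad \gr B_F=\Omega T\otimes R[w],\\
\gr A_F=\Omega(T\otimes R[\omega]/\omega^2),\qquad \gr C_F=\Omega(R[t]\otimes R[\omega]/\omega^2).
\end{gather*}
Now \eqref{eq:koszul} gives (1) and the first claim of (2). It also shows that the inclusion
\begin{equation}\label{eq:twocell}
R[x_0]\oplus e_1R[x_0]\subseteq C_F
\end{equation}
is a quasi-isomorphism of complexes. Since $\partial e_1=m$, we get $H_*C_F=k[x_0]$.

By (1), $H_*Q$ is free over $k$ on $1$ and $\theta_y$, and these lift to cycles of $B_F$. The sequence $0\to B_F\xrightarrow{w}B_F\to Q\to0$ then shows that $H_*B_F$ is free over $k[w]$ on $1$ and $\theta_y$. For odd $d$, the coefficient of $y^2$ in $\kappa(\Theta)=F$ shows that $\theta_y^2$ is homologous to a unit multiple of $w$. This proves (2).

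Finally, $\kappa(E+Xy)=\kappa(E)+(\partial_EX)y+X^2y^2=F(\bt,W)$. So the map in (3) is a map of DGAs, and it sends a polynomial generator to $x_0$.
\end{proof}

\subsection{Every DGA has a potential}\label{sec:existence}

\begin{prop}\label{prop:existence}
Let $B$ be an $R$-DGA whose homology is a quotient of $k[x_d]$. There are a normal potential $F$ and a map $C_F\to B$ sending $x_0$ to a representative of $x_d$. If $d$ is even and $x_d$ is represented by a central cycle, we may take the image of $X$ to be this cycle.
\end{prop}
\begin{proof}
We construct $f$, $h$ and a solution $E\in tB[[t]]$, $X\in B[[t]]$ of \eqref{eq:small} by successive approximation. Consider the errors
\[ \rho=\kappa(E)-f(t,W),\qquad \sigma=\partial_EX-h(t,W). \]
Start with $f=mt$, $h=0$, a cycle $X$ representing $x_d$, and $E=e_1t$ with $\partial e_1=m$. Then $\rho\equiv0$ modulo $t^2$ and $\sigma\equiv0$ modulo $t$. The even homology of $B$ is spanned by powers of the constant term $W_0$ of $W$.

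Suppose that $\rho\equiv\sigma\equiv0$ modulo $t^i$, where $i\geq1$. The element $\partial_EW$ equals $\sigma$ for even $d$ and $\sigma X-X\sigma$ for odd $d$. Since $t$ divides $f$ and $h$, both $\partial_Ef(t,W)$ and $\partial_Eh(t,W)$ vanish modulo $t^{i+1}$. By \eqref{eq:bianchi},
\begin{equation}\label{eq:errors}
\partial_E\rho\equiv0,\qquad \partial_E\sigma\equiv[\rho,X]\pmod{t^{i+1}}.
\end{equation}
So the coefficient $\rho_i$ of $t^i$ is a cycle of degree $2i-2$, which is zero if $i=1$. Write $\rho_i=cW_0^j+\partial v$ with $c\in R$ and $j\geq1$. Replacing $E$ by $E-vt^i$ and $f$ by $f+cw^jt^i$ makes $\rho$ vanish modulo $t^{i+1}$, and $\sigma$ still vanishes modulo $t^i$.

Now \eqref{eq:errors} shows that $\sigma_i$ is a cycle of degree $d-1+2i$. Write $\sigma_i=c'W_0^{j'}+\partial v'$ with $j'\geq1$, where $c'=0$ if $d$ is even. Replace $X$ by $X-v't^i$ and $h$ by $h+c'w^{j'}t^i$. Then both errors vanish modulo $t^{i+1}$.

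The process converges, and for degree reasons $f$ and $h$ have the required form. If $X$ is a central cycle, then $\sigma=0$ throughout and $X$ need not be changed.
\end{proof}

\subsection{Quasi-isomorphisms and coordinate changes}\label{sec:rigidity}
Let $\phi=(\phi_t,\phi_y)$ be elements of $P$ with the degrees of $t$ and $y$. They lie in $(\bt)$, so we can form $\Theta(\phi)=\sum\theta_\bi\phi^\bi$ in $B_F[[\bt]]$. The subring $P\subseteq B_F[[\bt]]$ consists of central cycles, and hence
\begin{equation}\label{eq:subst}
\kappa(\Theta(\phi))=F(\phi,w).
\end{equation}
In particular, $D=\partial_{\Theta(\phi)}$ is a $T$-linear differential on $Q[[\bt]]$. It depends only on $\phi$ modulo $w$.

\begin{lemm}\label{lem:HH}
The homology of $(Q[[\bt]],D)$ is a free $k[\bt]$-module on $1$ and, if $d$ is odd, the odd class $\nu=\frac{\partial\Theta}{\partial y}(\phi)$.
\end{lemm}
\begin{proof}
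Put $\tau=\frac{\partial\Theta}{\partial t}(\phi)$. Differentiating the equation $\kappa(\Theta)=mt$ in $Q[[\bt]]$ with respect to $t$ and $y$, and then substituting $\phi$, gives $D\tau=m$ and $D\nu=0$. We obtain a chain map from the free $T$-module on $1,\tau,\nu,\tau\nu$ to $Q[[\bt]]$. Modulo $(\bt)$, it is a section of the quasi-isomorphism in Lemma~\ref{lem:homology}(1). It is therefore a quasi-isomorphism on the graded pieces of the $(\bt)$-adic filtrations. Both filtrations are degreewise complete, so it is a quasi-isomorphism.
\end{proof}

\begin{theo}\label{thm:rigidity}
Let $F,F'$ be potentials and $1\leq r\leq\infty$. Then $\tau_{\leq2nr}B_F$ and $\tau_{\leq2nr}B_{F'}$ are quasi-isomorphic if and only if $F\sim_rF'$. In particular, $F\mapsto B_F$ is a bijection from potentials up to coordinate change to quasi-isomorphism classes of DGAs with homology $\Z/m[x_d]$.
\end{theo}
\begin{proof}
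The last statement follows from the first and Proposition~\ref{prop:existence}. Put $B=B_{F'}$. Given $\phi$ as above and $\psi\in P$ of degree $2n$, define a map of graded algebras $\Phi\colon A_F\to B$ and an element $\Delta\in P$ by
\[ \Phi(\Theta)=\Theta(\phi),\qquad \Phi(W)=\psi,\qquad \Delta=F'(\phi,w)-F(\bt,\psi). \]
By \eqref{eq:subst}, if $w^j$ divides $\Delta$, then $\Phi$ is a map of DGAs modulo $w^j$.

Suppose that $F'=\alpha F$. Solve $(\alpha\bt)(\phi,w)=\bt$ for $\phi$ by the formal inverse function theorem, and put $\psi=(\alpha w)(\phi,w)$. Then $\Delta=0$. The map $\Phi$ sends $w_0$ to a unit multiple of $w$, so it is a quasi-isomorphism by Lemma~\ref{lem:homology}. If only $F'\equiv\alpha F$ modulo $w^{r+1}$, then $B_F\simeq B_{\alpha F}$ and $B_{\alpha F}/w^{r+1}=B/w^{r+1}$, so the truncations agree.

For the converse, let $J$ be the kernel of $B\to H_0B=k$. Put $\bar B=B/w^rJ$, or $\bar B=B$ if $r=\infty$. Since $H_*J$ is the positive part of $H_*B$, this is a model for $\tau_{\leq2nr}B$. As $A_F$ is cofibrant, the hypothesis provides a map $\chi\colon A_F\to\bar B$ which is a homology isomorphism in degrees at most $2nr$. We prove the following for all finite $j$ with $1\leq j\leq r$:
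\begin{itemize}
\item[$(*)_j$] There are $\phi,\psi$ such that $w^j$ divides $\Delta$ and the maps $\chi,\Phi\colon A_F\to B/w^j$ are homotopic.
\end{itemize}

\emph{The case $j=1$.} Take $\phi_t=t$ and $\psi=0$. For even $d$, the two maps agree after composition with the quasi-isomorphism $Q\to k$, so they are homotopic. For odd $d$, compose $\chi$ with the quasi-isomorphism $Q\to\Lambda_k[\theta_y]$. For degree reasons, the composite sends $W$ to $0$ and $\Theta$ to $\theta_y(\lambda y+ct^a)$ for some $\lambda,c\in R$. Here $\lambda$ is a unit, as $\chi$ is an isomorphism on $H_d$. With $\phi_y=\lambda y+ct^a$ the two composites again agree.

\emph{The inductive step.} Assume $(*)_j$ with $j<r$. By lifting the homotopy to $\bar B$, we may assume that $\chi\equiv\Phi$ modulo $w^j$. Modulo $w^{j+1}$, write
\[ \chi(\Theta)=\Theta(\phi)+w^j\epsilon,\qquad \chi(W)=\psi+w^j\xi,\qquad \Delta=w^j\delta, \]
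with $\epsilon,\xi\in Q[[\bt]]$ and $\delta\in T$. Here $\epsilon$ is odd and $\xi$ is even. Let $q$ be the coefficient of $w$ in $F$. Since $\psi$ is a central cycle divisible by $w$, the defining equations of $A_F$ become
\begin{equation}\label{eq:linear}
D\epsilon=q\xi-\delta,\qquad D\xi=0.
\end{equation}
We now alter $\phi$ and $\psi$ three times by multiples of $w^j$. This changes $\epsilon,\xi,\delta$, but it affects neither $D$ nor the validity of \eqref{eq:linear}. Each step uses Lemma~\ref{lem:HH}.
\begin{enumerate}
\item[(a)] The even cycle $\xi$ has the form $c+D\xi'$ with $c\in T$. Replace $\psi$ by $\psi+w^jc$. Now $\xi=D\xi'$.
\item[(b)] The element $\delta=D(q\xi'-\epsilon)$ is a boundary, so $\delta=m\delta'$ with $\delta'\in T$. Replace $\phi_t$ by $\phi_t-w^j\delta'$. Since $F'\equiv mt$ modulo $w$, we now have $\delta=0$.
\item[(c)] The odd cycle $\epsilon-q\xi'$ has the form $c'\nu+D\epsilon'$ with $c'\in T$. Replace $\phi_y$ by $\phi_y+w^jc'$. This subtracts $c'\nu$ from $\epsilon$ and leaves $\xi$ and $\delta$ unchanged.
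\end{enumerate}
We arrive at
\[ \delta=0,\qquad \xi=D\xi',\qquad \epsilon=q\xi'+D\epsilon'. \]
So $\Phi$ is a map of DGAs modulo $w^{j+1}$, and $\chi-\Phi$ is a derivation with values in the square-zero ideal $w^jB/w^{j+1}B$. The series $\epsilon'$ has negative degree, so it has no constant term. We may thus define a derivation $s$ of degree $1$, with values in the same ideal, by $s(\Theta)=w^j\epsilon'$ and $s(W)=w^j\xi'$. Since $W$ acts by zero on this ideal,
\[ (\partial s+s\partial)(\Theta)=w^j(D\epsilon'+q\xi'),\qquad (\partial s+s\partial)(W)=w^jD\xi'. \]
Hence $\chi-\Phi=\partial s+s\partial$, which proves $(*)_{j+1}$.

\emph{Conclusion.} If $r=\infty$, then $\phi$ and $\psi$ converge, and $\Delta=0$ in the limit. If $r$ is finite, we begin the inductive step once more with $j=r$, now in $\bar B$. The kernel of $\bar B\to B/w^r$ is $w^rk$, so $\epsilon=0$, $\xi\in k[\bt]$, and \eqref{eq:linear} reads $\delta=q\xi$ in $k[\bt]$. Steps (a) and (b) then make $\Delta$ divisible by $w^{r+1}$.

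In either case, $F'(\phi,w)\equiv F(\bt,\psi)$ modulo $w^{r+1}$. The linear part of $\phi$ is invertible by the case $j=1$. If $\mu$ is the coefficient of the monomial $w$ in $\psi$, then $\chi(w_0)$ is homologous to $\mu w$, so $\mu$ is a unit. Thus $(\phi,w)$ and $(\bt,\psi)$ are both coordinate changes, and $F\sim_rF'$.
\end{proof}

\subsection{Generators of even degree}\label{sec:even}
For $g\in R[[z]]$ with $g(0)=m$, put $V_g=R[[z]]/(g)$, with the ideal $(z)$. Since $m$ is a non-zero-divisor in $R$, we have $\gr V_g=k[z]$.

\begin{lemm}\label{lem:rings}
Every pair $(V,I)$ as in Theorem~\ref{ThmA}(2) is isomorphic to some $V_g/z^{r+1}$, with $z$ corresponding to any prescribed generator $\pi$ of $I$. For a unit $v\in R[[z]]$, the substitution $z\mapsto zv$ induces an isomorphism $V_g/z^{r+1}\to V_{g'}/z^{r+1}$ if and only if
\begin{equation}\label{eq:contact}
g'\equiv u\cdot g(zv)\pmod{z^{r+1}}
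\end{equation}
for some $u\in1+zR[[z]]$. Every isomorphism of pairs is of this form.
\end{lemm}
\begin{proof}
Since $m\in I$, the ring $V$ has a unique continuous $R$-algebra structure. By completeness, $I$ is generated by any lift $\pi$ of a generator of $I/I^2$, and the map $R[[z]]\to V$, $z\mapsto\pi$, is surjective. As $m\in(\pi)$, its kernel contains some $g$ with $g(0)=m$. The induced map $V_g/z^{r+1}\to V$ is an isomorphism on associated graded rings, hence an isomorphism.

An isomorphism of pairs is $R$-linear and sends $z$ to $zv$ with $v(0)$ a unit. The substitution is well defined if and only if $g(zv)$ is a multiple of $g'$ modulo $z^{r+1}$. Constant terms show that the factor lies in $1+zR[[z]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(2)]
By Proposition~\ref{prop:existence} and Theorem~\ref{thm:rigidity}, the DGAs in question correspond to the potentials $tg(z)$ modulo $\sim_r$. The coordinate changes are $t\mapsto tu$, $w\mapsto wv'$ with $u,v'\in R[[z]]^\times$, and they send $tg(z)$ to $tu\,g(zv'u^n)$. Since $v=v'u^n$ is an arbitrary unit, $\sim_r$ is the relation \eqref{eq:contact}. Now apply Lemma~\ref{lem:rings}.
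\end{proof}

To identify these DGAs with iterated quotients, we need two lemmas. For $d$ of either parity, write $C_d(g,b)$ for the DGA $C_F$ of the normal potential given by $g$ and $b$, omitting $b$ if $d$ is even. If $g$ is a polynomial, then \eqref{eq:small} also makes sense for $d=n=0$. The map \eqref{eq:twocell} remains a quasi-isomorphism, now with $\partial e_1=g(x_0)$, so that
\begin{equation}\label{eq:degzero}
C_0(g)\simeq R[z]/(g),\qquad x_0\mapsto z.
\end{equation}
We write $\mmod_R$ for the quotient formed in $R$-DGAs. The functor $R\otimes_\Z-$ preserves homotopy pushouts, so $A\mmod x\simeq(R\otimes_\Z A)\mmod_Rx$ whenever $m=0$ in $H_0(A\mmod x)$. In particular, $\mmod$ and $\mmod_R$ agree on $R$-DGAs with $m=0$ in homology.

\begin{lemm}\label{lem:period}
For $d\geq0$ we have $C_d(g,b)\mmod_Rx_0\simeq C_{d+2}(g,b)$.
\end{lemm}
\begin{proof}
The map $R[x_0]\to C_d(g,b)$ is a cofibration and all three DGAs in the pushout are cofibrant. So the homotopy pushout is obtained by setting $x_0=0$, that is, $X=tX'$. For even $d$ this turns $Xt^n$ into $X't^{n+1}$. For odd $d$ it turns $X^2t^d$ into $X'^2t^{d+2}$, and the second equation of \eqref{eq:small} into $\partial_EX'=b(X'^2t^{d+2})X'^2t^{a+1}$. In both cases we obtain the equations for $C_{d+2}(g,b)$.
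\end{proof}

\begin{lemm}\label{lem:completion}
Let $U\to U'$ be a map of commutative $R$-algebras, and let $z\in U$ be a non-zero-divisor in both rings, such that $U/z\to U'/z$ is an isomorphism. Then $U\mmod_Rz\simeq U'\mmod_Rz$.
\end{lemm}
\begin{proof}
Let $B$ be an $R$-DGA. The derived mapping space $\Map(U,B)$ is the space of left $U$-module structures on the right $B$-module $B$. The element $z$ acts invertibly on the cone of $U\to U'$, so $M\to U'\otimes^L_UM$ is an equivalence whenever $H_*M$ is $z$-power torsion. Restriction of scalars is conservative, so it is an equivalence between $(U',B)$-bimodules and $(U,B)$-bimodules with such homology. Hence $\Map(U',B)\to\Map(U,B)$ is an equivalence over the components on which $z$ maps to zero. Taking fibres of the evaluation at $z$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1)]
For $m=p$ and $r=\infty$, the pairs $(V,I)$ are exactly the complete discrete valuation rings with residue field $\fp$. Write $V=V_g$ with $\pi=z$. By Weierstrass preparation we may take $g$ to be a polynomial. Apply Lemma~\ref{lem:completion} to $R\otimes_\Z V\to V\leftarrow R[z]/(g)$. Together with \eqref{eq:degzero} and Lemma~\ref{lem:period}, this gives
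\[ S_2^V\simeq C_0(g)\mmod_Rx_0\simeq C_2(g). \]
By induction $S^V_{2n}\simeq C_{2n}(g)$, which is the DGA corresponding to $V$ in part (2).
\end{proof}

In the same way, $\Z\mmod m\simeq R\mmod_Rm$ gives
\begin{equation}\label{eq:BL}
S^m_{2n}\simeq C_{2n}(m-z).
\end{equation}

\begin{proof}[Proof of Corollary \ref{CorD}]
Let $m=p^s$. The root adjunction of \cite[\S2.5]{BL} is defined by choosing a $\Z[X]$-algebra structure on $S^m_{2nl}$, with $X$ acting as $x_{2nl}$, and extending scalars along $X\mapsto Y^l$. After tensoring with $R$, represent this structure by a cofibrant DGA over the graded ring $R[X]$. Proposition~\ref{prop:existence} gives $E$ and $g$ with $\kappa(E)=tg(Xt^{nl})$. By \eqref{eq:BL} and Theorem~\ref{ThmA}, we have $(V_g,(z))\cong(R,(m))$, so $(g)=(z-um)$ for a unit $u$. After extending scalars, $\kappa(E)=tg((Yt^n)^l)$. The root adjunction therefore corresponds to $R[[z]]/(z^l-um)$.

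For $s=1$, take $V=\Z_p[z]/(z^p+pz+p)$. It has degree $p$ over $\Z_p$ and its different has valuation $p$, whereas the different of $\Z_p[z]/(z^p-up)$ has valuation $2p-1$. For $s\geq2$, take $V=\Z_p[[z]]/(p^s+pz)$, which has $p$-torsion, unlike the rings above. In both cases $p^s\neq0$ in $V$, so the DGA is not formal.
\end{proof}

\subsection{Generators of odd degree}\label{sec:odd}
Now let $d$ be odd, $m=p$ and $R=\Z_p$. Put
\[ \tilde T=T[t^{-1}],\qquad \tilde P=\tilde T[[w]],\qquad \eta=y/t^a. \]
The degree zero part of $\tilde P$ is $R[\eta][[z]]$. For a potential $F$ we have $F/t\equiv p+zq(1,\eta)$ modulo $z^2$. Hence
\[ \OO_F=R[\eta][[z]]/(F/t),\qquad I=(z), \]
has associated graded ring $\fp[\eta,z]$ and is a quadratic pair. For normal $F$ we have
\begin{equation}\label{eq:G}
F/t=g(z)+zb(z)\eta+z\eta^2.
\end{equation}

The point to prove is that inverting $t$ loses no information. For $r\geq1$, let $\tilde\GG_r$ be the group of continuous graded automorphisms of $\tilde P$ of the form
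\[ t\mapsto t+wv_1,\qquad y\mapsto y+v_2,\qquad w\mapsto w+wv_3,\qquad v_i\in w^r\tilde P. \]
Let $\GG_r$ be the subgroup where $v_i\in w^rP$. The \emph{symbol} of such an automorphism is the class $\bar v\in\tilde T^3$ of $v/w^r$ modulo $w$. It is additive under composition, and it vanishes exactly on $\tilde\GG_{r+1}$. All symbols below are homogeneous of the appropriate degrees.

Denote partial derivatives by subscripts. Since $F\equiv pt$ modulo $w$, Taylor expansion gives
\begin{equation}\label{eq:taylor}
F(t+wv_1,\,y+v_2,\,w+wv_3)=F+w\big(\nabla^\top v+v^\top H(v)v\big),
\end{equation}
where $H(v)$ is a matrix of power series in $v$ over $P$, and $\nabla$ is the column vector
\[ \nabla=(F_t,\,F_y/w,\,F_w)\equiv(p,\,q_y,\,q)\pmod w. \]

\begin{lemm}\label{lem:descent}
Let $\alpha\in\tilde\GG_r$ satisfy $\alpha F\in P$. There are $\beta\in\GG_r$ and $\gamma\in\tilde\GG_r$ with $\gamma F=F$ and $\beta\alpha\gamma\in\tilde\GG_{r+1}$.
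\end{lemm}
\begin{proof}
We first construct automorphisms fixing $F$, using the device from Tougeron's implicit function theorem \cite{Tou}. Let $M$ be an alternating $3\times3$ matrix over $w^r\tilde P$. The equation
\[ L=M-L^\top H(L\nabla)L \]
can be solved by $w$-adic iteration, and the solution satisfies $L\equiv M$ modulo $w^{2r}$. For $v=L\nabla$, the bracket in \eqref{eq:taylor} equals $\nabla^\top M\nabla=0$. Consequently, every $\tilde T$-linear combination of
\[ (0,\,q,\,-q_y)\quad\text{and}\quad(-q,\,0,\,p) \]
is the symbol of some $\gamma\in\tilde\GG_r$ fixing $F$.

It suffices to show that the symbol $\bar v$ of $\alpha$ lies in $T^3$ modulo such combinations. By \eqref{eq:taylor} and the hypothesis,
\[ p\bar v_1+q_y\bar v_2+q\bar v_3\in T. \]
Dividing by $q$ and using the first vector, we arrange that $\bar v_2$ has degree at most one in $y$. By homogeneity it is then a combination of $t^{dr}y$ and $t^{dr+a}$, so $\bar v_2\in T$. Thus $q\bar v_3\in T+p\tilde T$. As $q$ is prime to $t$ in $\fp[t,y]$, it follows that $\bar v_3\in T+p\tilde T$. Using the second vector, we arrange that $\bar v_3\in T$. Then $p\bar v_1\in T$, and so $\bar v_1\in T$.
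\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
By Theorem~\ref{thm:rigidity}, we must show that $F\mapsto\OO_F$ induces a bijection on equivalence classes.

A coordinate change with $\alpha F=F'$ satisfies $\alpha t\equiv t$ modulo $w$, so it extends to $\tilde P$. It preserves $(z)$ and sends $F/t$ to a unit multiple of $F'/t$. Hence the map is well defined.

For surjectivity, let $(\OO,I)$ be a quadratic pair. Choose a lift $\eta\in\OO$ of the polynomial generator and a generator $z$ of $I$. After rescaling $z$, there is a monic quadratic $q_1\in R[\eta]$ with $p+zq_1\in I^2$. Suppose that for some $j\geq2$ we have
\[ p+zq_1+z^2\ell_2+\dots+z^{j-1}\ell_{j-1}+z^jc\in I^{j+1}, \]
with $c,\ell_i\in R[\eta]$ and $\deg\ell_i\leq1$. Write $c=c'q_1+\ell_j$ with $\deg\ell_j\leq1$. Replacing $z$ by $z+z^jc'$ replaces $c$ by $\ell_j$. In the limit, a series of the form \eqref{eq:G} vanishes in $\OO$. The resulting map $\OO_F\to\OO$ is an isomorphism, as it is one on associated graded rings.

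For injectivity, lift an isomorphism of pairs $\OO_F\to\OO_{F'}$ to a continuous automorphism $\alpha$ of $R[\eta][[z]]$ with
\[ \alpha\eta\equiv\lambda\eta+c\pmod z,\qquad \alpha z\equiv\mu z\pmod{z^2}, \]
where $\lambda,\mu\in R^\times$ and $c\in R$. Then $\alpha(F/t)=uF'/t$ with $u\equiv1$ modulo $z$. Extend $\alpha$ to $\tilde P$ by $\alpha t=t/u$. Then $\alpha F=F'$, and
\[ \alpha t\equiv t+wc_1,\quad \alpha w\equiv\mu w\pmod{w^2},\qquad \alpha y\equiv\lambda y+ct^a\pmod w \]
with $c_1\in\tilde T$. The coefficient of $w$ in $\alpha F=F'$ shows that $pc_1\in T$, so $c_1\in T$. The right-hand sides therefore define a coordinate change of $P$. If $\beta_0$ is its inverse, then $\beta_0\alpha\in\tilde\GG_1$ and $\beta_0\alpha F=\beta_0F'\in P$.

Repeated use of Lemma~\ref{lem:descent} gives $\beta_r\in\GG_r$ such that $\beta_r\cdots\beta_0F'$ lies in the orbit $\tilde\GG_{r+1}F$ for every $r$. The products $\beta_r\cdots\beta_0$ converge to a coordinate change carrying $F'$ to $F$.
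\end{proof}

The ring defined by \eqref{eq:G} does not depend on $d$. By Lemma~\ref{lem:period}, the quadratic pair is thus unchanged under $A\mapsto A\mmod x_d$, as is the ring $V_g$ in the even case.

\begin{prop}\label{prop:podd}
Let $p$ be odd and put $F_g=tg(z)+wy^2$. Every potential is equivalent to some $F_g$. For $1\leq r\leq\infty$, we have $F_g\sim_rF_{g'}$ if and only if there is an isomorphism $V_g/z^{r+1}\to V_{g'}/z^{r+1}$ sending $z$ to $z$ times the square of a unit.
\end{prop}
\begin{proof}
Every potential is equivalent to a normal one, by Proposition~\ref{prop:existence} and Theorem~\ref{thm:rigidity}. The substitution $y\mapsto y-b(z)t^a/2$ then removes $b$.

By Lemma~\ref{lem:rings}, the condition on the rings says that \eqref{eq:contact} holds with $v$ a square. The series $u\in1+zR[[z]]$ is always a square. So if the condition holds, we can write $vu^{-d}=v_0^2$, and the coordinate change $(t,y,w)\mapsto(tu,\,y/v_0,\,wv_0^2)$ shows that $F_g\sim_rF_{g'}$.

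For the converse we adapt the usual uniqueness argument for the splitting lemma. Suppose that $\alpha F_g\equiv F_{g'}$ modulo $w^{r+1}$. Let $\lambda$ be the coefficient of $y$ in $\alpha y$, and $\mu$ that of $w$ in $\alpha w$. The coefficient of $wy^2$ shows that $\mu\lambda^2\equiv1$ modulo $p$. Hence $\alpha w=wv_0^2$ for a unit $v_0\in P$ with $v_0\equiv\lambda^{-1}$ modulo $(p,w)$.

Put $\ell=y+v_0\,\alpha(y)$. Its coefficient of $y$ is congruent to $2$ modulo $p$, so $P/\ell=R[w][[t]]$. In this quotient $\alpha(wy^2)=wy^2$. The image of $\alpha t$ is $tu$ with $u\in1+zR[[z]]$, and that of $v_0$ is a unit of $R[[z]]$. We obtain $g'\equiv u\,g(zv_0^2u^d)$ modulo $z^{r+1}$, and $v_0^2u^d$ is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
Combine Theorem~\ref{thm:rigidity}, Lemma~\ref{lem:rings} and Proposition~\ref{prop:podd} with $r=\infty$.
\end{proof}

\section{Topological equivalence classes}

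In this section we prove Theorem~\ref{ThmC}. Throughout, $m=p$. We use two facts from \cite{BL}.
\begin{enumerate}
\item[(T1)] There is a map of ring spectra $\fp\to S^p_{2p-2}$ \cite[Theorem A(2)]{BL}.
\item[(T2)] Topologically equivalent $p$-local DGAs with homology concentrated in degrees $[0,2p-4]$ are quasi-isomorphic. This holds because $\tau_{\leq2p-4}\sph_{(p)}=\Z_{(p)}$; see \cite[\S3.1]{BL}.
\end{enumerate}

\subsection{Topological formality and tame ramification}

\begin{lemm}\label{lem:topformal}
Let $F$ be a normal potential with $f\equiv pt$ and $h\equiv0$ modulo $t^p$. Then $C_F$ is topologically formal.
\end{lemm}
\begin{proof}
Let $C'\subseteq C_F$ be the sub-DGA generated by the $e_i$ and $x_i$ with $i<p$, and let $S\subseteq C'$ be generated by the $e_i$ with $i<p$. Their differentials are given by $\kappa(E)\equiv pt$ and $\partial_EX\equiv0$ modulo $t^p$. The map $C'\to S\otimes_RR[x_0]$, $X\mapsto x_0$, is a quasi-isomorphism, by the weight filtration and \eqref{eq:koszul} with $U=R[t]/t^p$.

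The same $S$ is a sub-DGA of $C_{2p-2}(p-z)$. There we have $\kappa(E)=pt-Xt^p$, so each generator $x_i$ may be replaced by $\partial e_{p+i}$. Thus $C_{2p-2}(p-z)$ is obtained from $S$ by freely adjoining the pairs $(e_j,\partial e_j)$ for $j\geq p$. By \eqref{eq:BL}, it follows that $S\simeq S^p_{2p-2}$.

We conclude as in the proof of \cite[Theorem B]{BL}. Let $\sph[x_0]$ be the free ring spectrum on a class of degree $d$. By (T1), there is a map of ring spectra
\[ \fp\otimes_\sph\sph[x_0]\to S\otimes_\sph\sph[x_0]\simeq S\otimes_RR[x_0]\simeq C'\to C_F, \]
and it is an isomorphism on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(1)]
The DGA $A$ has a potential $tg(z)$ or $tg(z)+wy^2$, where $V=V_g$ and $\pi=z$. We may choose $g=p-z^eu(z)$ with $u$ a unit, or $g=p$ if $e=\infty$. Then $tg(z)\equiv pt$ modulo $t^{ne+1}$. If $ne\geq p-1$, Lemma~\ref{lem:topformal} shows that $A$ is topologically formal.

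Now let $ne<p-1$. Then $2ne\leq2p-4$ and $p\nmid2e$. Let $c\in\fp^\times$ be the residue of $\pi^e/p$, and let $\tilde c$ be its Teichm\"uller lift. By Hensel's lemma, we can multiply $\pi$ by the square of a unit so that $\pi^e=\tilde cp$. Thus $(V,[\pi])$ is determined by $e$ and $c$, and all values of $c$ occur. Multiplying $\pi$ by a unit with residue $\mu$ multiplies $c$ by $\mu^e$. The quasi-isomorphism classes with the given $e$ therefore correspond to $\fp^\times/(\fp^\times)^e$ for even $d$, and to $\fp^\times/(\fp^\times)^{2e}$ for odd $d$. These groups have the orders in the theorem.

Suppose that $A'$ is topologically equivalent to $A$. By (T2), the $2ne$-truncations of $A$ and $A'$ are quasi-isomorphic. Theorem~\ref{ThmA}(2), or Theorem~\ref{thm:rigidity} and Proposition~\ref{prop:podd}, give an isomorphism $V/\pi^{e+1}\cong V'/\pi'^{e+1}$. For odd $d$ it respects the uniformizers up to squares. This truncation determines both $e$ and the class of $c$, so $A$ and $A'$ are quasi-isomorphic. In particular, $A$ is not topologically formal.
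\end{proof}

\subsection{The prime $2$}

\begin{cons}\label{cons:clifford}
Let $p=2$ and $d=1$. For $c\in\{0,1\}$, let $K_c$ be the Clifford algebra over $R[w]$ on generators $\theta,x$ of degree $1$ with
\[ \theta^2=cw,\qquad \theta x+x\theta=w,\qquad x^2=w,\qquad \partial\theta=2,\qquad \partial x=0. \]
It is free over $R[w]$ on $1,\theta,x,\theta x$, so $H_*K_c=\F_2[x]$. The assignment $\Theta\mapsto\theta t+xy$, $W\mapsto w$ shows that $K_c$ has the potential $2t+wq_c$, where $q_c=y^2+ty+ct^2$.
\end{cons}

\begin{lemm}\label{lem:two}
Let $d$ be odd and $H_*A=\F_2[x_d]$. Either $A$ is topologically formal, or $d=1$ and $A$ is quasi-isomorphic to $K_0$ or $K_1$.
\end{lemm}
\begin{proof}
Choose a normal potential $F$ for $A$. We always have $f\equiv2t$ modulo $t^2$. If $d>1$, then $t^2$ divides $h=b(z)wt^a$ and Lemma~\ref{lem:topformal} applies. If $d=1$ and $b(0)$ is even, it applies after the substitution $y\mapsto y-b(0)t/2$.

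In the remaining case, $q\equiv q_c$ modulo $2$ for some $c$. The substitution $t\mapsto t+w(q_c-q)/2$ makes $q=q_c$. For $r\geq1$, the coefficient of $w^{r+1}$ in $F$ is a form of degree $r+2$ in $t$ and $y$. It thus lies in the ideal $(2,q_y,q)=(2,t,y^2)$ of $T$, and by \eqref{eq:taylor} it can be removed by an element of $\GG_r$. Doing so for $r=1,2,\dots$ shows that $F\sim2t+wq_c$.
\end{proof}

As in \cite{DS}, we use the dual Steenrod algebra $\mathcal A_*=\pi_*(\F_2\otimes_\sph\F_2)$ to tell ring spectra apart.

\begin{prop}\label{prop:three}
The DGAs $K_0$, $K_1$ and the formal DGA $\F_2[x_1]$ are pairwise inequivalent as ring spectra.
\end{prop}
\begin{proof}
Consider the ring map
\[ \rho\colon\pi_*(\F_2\otimes_\sph K_c)\to\pi_*(\F_2\otimes_\Z K_c)=K_c/2. \]
It is induced by the $\Z$-linear map $\Z\otimes_\sph K_c\to K_c$, so it commutes with the Bockstein $\beta$. On the target, $\beta\theta=1$ and $\beta x=0$. As a $\Z$-module, $K_c$ is equivalent to a sum of non-negative shifts of $\F_2$. Additively, $\rho$ is therefore a sum of shifts of $\mathcal A_*\to\Lambda_{\F_2}[\xi_1]$. So $\rho$ is surjective, and it is bijective in degree $1$.

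The ring $K_c/2$ is not commutative, whereas the mod $2$ homology of the formal DGA is the commutative ring $\mathcal A_*[x]$. Hence neither $K_c$ is topologically formal.

For a ring spectrum $K$, consider the following property:
\begin{itemize}
\item[(P)] There are ring spectrum maps $i,j\colon\F_2\to K$ with homotopic restrictions to $\Z$ and with $i_*\xi_1\neq j_*\xi_1$ in $\pi_1(\F_2\otimes_\sph K)$.
\end{itemize}
In $K_0$, both $\theta$ and $\theta-x$ have square zero and boundary $2$. They define two maps of DGAs from $\Lambda_\Z[\theta]\simeq\F_2$ to $K_0$, for which $\rho i_*\xi_1=\theta$ and $\rho j_*\xi_1=\theta+x$. Both restrict to the unit $\Z\to K_0$. So $K_0$ satisfies (P).

We show that $K_1$ does not. There is a class $\zeta\in\pi_3(\F_2\otimes_\sph\Z)\subseteq\mathcal A_3$ with $\beta\zeta=\xi_1^2$. This is dual to the fact that $Sq^1Sq^2$ is non-zero in the cohomology of the spectrum $\Z$. Let $i\colon\F_2\to K_1$ be a map of ring spectra, and put $\epsilon=\rho i_*\xi_1$. As $\beta\epsilon=1$, we have $\epsilon\in\{\theta,\theta+x\}$. In both cases
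\[ \epsilon^2=w,\qquad \epsilon x+x\epsilon=w\qquad\text{in }K_1/2. \]
The degree $3$ part of $K_1/2$ has basis $w\epsilon,wx$, so its only non-zero element commuting with $\epsilon$ is $w\epsilon$. The element $\rho i_*\zeta$ commutes with $\epsilon$, because $\mathcal A_*$ is commutative. It is non-zero, because its Bockstein is $\epsilon^2=w$. Hence $\rho i_*\zeta=w\epsilon$. The restriction of $i$ to $\Z$ thus determines $\epsilon$, and with it $i_*\xi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}(2)]
Even $d$ is covered by part (1). For odd $d$, combine Lemma~\ref{lem:two} and Proposition~\ref{prop:three}.
\end{proof}

\section{DGAs with exterior or periodic homology}

\begin{proof}[Proof of Corollary \ref{CorE}]
For $d>0$, the Koszul dual $A\mapsto\operatorname{End}_A(\fp)$ gives a bijection from quasi-isomorphism classes of DGAs with homology $\fp[x_d]$ to those with homology $\Lambda_{\fp}[x_{-d-1}]$, and its inverse is given by the same formula \cite[Proposition 6.1]{DGI}. The ring spectrum underlying either dual depends only on the underlying ring spectrum of the input. So the bijection also identifies topological equivalence classes; see \cite[\S4]{BL}.

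For the periodic case, the powers of $x_d$ satisfy the Ore condition. Hence $A[x_d^{-1}]$ exists, has homology $\fp[x_d^{\pm1}]$, and is initial among algebras under $A$ in which $x_d$ is invertible \cite[\S7.2.3]{HA}. The constructions $A\mapsto A[x_d^{-1}]$ and $B\mapsto\tau_{\geq0}B$ are mutually inverse, both for DGAs and for ring spectra.
\end{proof}

\end{document}
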